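\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\scrA}{\mathscr A}
\newcommand{\scrB}{\mathscr B}
\newcommand{\scrC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
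\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title{Brauer classes on cyclic covers of the plane via Hilbert's Theorem 90}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F22; Secondary: 14H50, 14M12, 15A66}
\keywords{Brauer group, cyclic cover, Clifford algebra, symmetric determinant}

\begin{document}

\begin{abstract}
Ingalls, Obus, Ozman, and Viray computed the $2$-torsion in the Brauer group of a smooth double plane from the Picard group of the branch curve, and represented each class by the Clifford algebra of a quadric bundle. We give a short proof of their theorem, including its geometric part and its companion for cyclic covers. The Brauer group is computed from one four-term exact sequence of sheaves of units. The Clifford algebras are identified by a cocycle calculation, and the quadric bundles that occur for a general curve are read off from a free resolution.
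\end{abstract}
\maketitle

\section{Introduction}

To use a Brauer class in arithmetic or geometry, one usually needs an algebra that represents it. For a double cover of the plane, such algebras come from line bundles on the branch curve. Van Geemen \cite[\S9]{vG} described all $2$-torsion classes in this way for complex K3 surfaces of degree $2$ and Picard rank $1$. Ingalls, Obus, Ozman, and Viray removed the restrictions on the degree and the rank. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[{\cite[Thm.~1.1]{IOOV}}]\label{thm:main}
Suppose that $k$ is separably closed with $\operatorname{char}k\neq2$, that $C\subset\PP^2_k$ is a smooth curve of degree $2d$, and that $\pi\colon X\to\PP^2$ is the double cover with branch curve $C$. Write $H$ for the pullback of a line. Restriction to $C$ fits into an exact sequence
\[
0\to\frac{\Pic X}{\Z H+2\Pic X}\to\left(\frac{\Pic C}{K_C}\right)[2]\xrightarrow{\ \scrA_X\ }\Br X[2]\to0,
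\]
where $\scrA_X(D)$ is the class of an explicit Azumaya algebra on $X$, the Clifford algebra of a quadric bundle attached to $D$ (see \S\ref{subsec:algebra}). If $C$ lies in a suitable dense open subset of the moduli space of plane curves of degree $2d$, then the quadric bundle of each nonzero $D$ comes from exactly one of the following:
\begin{enumerate}
\item a hypersurface of bidegree $(2,2)$ in $\PP^{d-1}\times\PP^2$;
\item a hypersurface of bidegree $(2,1)$ in $\PP^{2d-1}\times\PP^2$;
\item a cubic hypersurface in $\PP^{2d-1}$ that contains a linear $\PP^{2d-4}$.
\end{enumerate}
\end{theorem}

For $D=0$ the construction gives the algebra $\OO_X$; this is the ``trivial partition'' of \cite[\S5]{IOOV}.

The exact sequence is the case $p=2$ of a result on cyclic covers, which we also reprove. Let $p$ be a prime invertible in $k$, and let $\pi\colon X\to\PP^2$ be the $p$-cyclic cover branched over a smooth curve $C$ of degree $pd$. Choose a line $L$ transverse to $C$, and put $U=\PP^2\setminus(C\cup L)$.

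\begin{theorem}[{\cite[Thm.~1.3]{IOOV}}]\label{thm:cyclic}
The $p$th cyclotomic ring $\Z[\zeta]$ acts on $\Br X$, with $\zeta$ acting as a generator of $\Aut(X/\PP^2)$, and there is an exact sequence
\[
0\to\frac{\Pic X}{\Z H+(1-\zeta)\Pic X}\to\left(\frac{\Pic C}{\Z L}\right)[p]\xrightarrow{\ \psi\ }\Br X[1-\zeta]\to0.
\]
There is also an injective homomorphism $\phi\colon(\Pic C/\Z L)[p]\to\Br U[p]$ such that $\pi^*\circ\phi=\psi$ in $\Br\kk(X)$.
\end{theorem}

The proof has three parts. First, we compute the cokernel of $1-\zeta$ on the \'etale sheaf $\pi_*\G_m$. Its first cohomology group is $\{D\in\Pic C:pD\in\Z L\}$, so one long exact sequence defines $\psi$ and gives both its kernel and its image. Second, the covering involution lifts locally to the Clifford algebra as conjugation by a product of orthogonal vectors. Comparing these products on overlaps shows that $\scrA_X=\psi$. Third, the three cases of Theorem~\ref{thm:main} are the solutions of two inequalities, which come from the two ends of a free resolution.

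\subsection{Related work}

\subsubsection{The exact sequence}
The proof in \cite{IOOV} studies ramified classes on $\PP^2$ by means of residues and the Artin--Mumford sequence. Creutz and Viray \cite{CV} treat double covers of ruled surfaces through a presentation of the Brauer group of a hyperelliptic curve and a computation of residues along fibers. Skorobogatov \cite{Sk} treats double covers of more general varieties with Gysin sequences. Our proof of Theorem~\ref{thm:main} uses no residues, purity theorem, or duality in \'etale cohomology.

The closest precedent is \cite[Thm.~6.2]{vG}, attributed there to the referee. It uses the two spectral sequences for the equivariant cohomology of $\OO_X^\times$, under a hypothesis on $\Pic X$. The local form of Hilbert's Theorem~90 in Lemma~\ref{lem:90} also underlies that argument, and sequences built from $\pi_*\G_m$ and the norm are familiar from Prym varieties and from \'etale quadratic covers; see \cite[App.~A]{Ly} and \cite{GA}. Our simplification is to record the norm and the restriction to $C$ in a single sheaf.

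\subsubsection{Symmetric resolutions and Clifford algebras}
The algebras and hypersurfaces below are those of \cite{vG,IOOV}. Symmetric resolutions are due to Catanese \cite{Cat}; we include a variant of Beauville's proof \cite[Thm.~B]{Be}. The Azumaya property in Lemma~\ref{lem:azumaya} is well known \cite[\S3]{Ku}. The cocycle argument of Section~\ref{sec:compare} replaces the computation of residues and of tangencies between minors in \cite[\S6]{IOOV}.

\subsubsection{General curves}
The three cases are obtained in \cite{IOOV} by counting parameters, with an appendix by Thomas. We use instead the complex of Goto--Tachibana \cite{GT} and J\'ozefiak \cite{Jo}, whose exactness is easy to check in our setting. Testing dominance of a determinant map on submaximal minors is a standard technique; see for instance \cite{CG}. Our argument also covers some resolutions that the parameter count omits (Remark~\ref{rem:zero}).

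\subsection{Notation}
We keep $k,p,C,X,L,U$ as in Theorem~\ref{thm:cyclic}. Let $S=k[x_0,x_1,x_2]$, with irrelevant ideal $S_+$. Write $C=V(f)$, $L=V(\ell)$, and $e=\deg f=pd$, so that $X$ is given by $w^p=f$. Fix a primitive $p$th root of unity $\omega\in k$, and let $\sigma$ be the automorphism $w\mapsto\omega w$, through which $\zeta$ acts. We identify $C$ with $V(w)\subset X$, and write $\iota\colon C\to\PP^2$ for the inclusion. Set
\[
\Gamma=\{D\in\Pic C: pD\in\Z L\},\qquad\text{so that}\qquad \Gamma/\Z L=(\Pic C/\Z L)[p].
\]
Cohomology is \'etale cohomology.

\subsection{Outline}
Section~\ref{sec:back} lists the standard facts that we use. Theorem~\ref{thm:cyclic} is proved in Section~\ref{sec:cyclic}. Section~\ref{sec:geom} constructs the quadric bundles and the algebras, and Section~\ref{sec:compare} completes the proof of Theorem~\ref{thm:main}.

\section{Background on cohomology and Clifford algebras}\label{sec:back}

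\subsection{Cohomology}\label{subsec:coh}
As $\pi$ is finite, $\HH^r(\PP^2,\pi_*\G_m)=\HH^r(X,\G_m)$, and likewise over open subsets of $\PP^2$. We have $\Br\PP^2=\Br k=0$ \cite[\S6.1]{CTS}. We also use the following fact.
\begin{equation}\label{eq:vanish}
\HH^3(\PP^2,\G_m),\ \HH^2(\A^2,\G_m),\ \HH^3(\A^2,\G_m)\ \text{ are torsion groups without $p$-torsion.}
\end{equation}
They are torsion because the schemes are regular \cite[Prop.~1.4]{Gr}. They have no $p$-torsion by the Kummer sequence, since the same groups with coefficients in $\mu_p$ vanish \cite[VI.4.20, VI.5.6]{Mi}.

Suppose that an Azumaya algebra is trivialized on an \'etale cover, with transition maps given by conjugation by matrices $g_{ab}$. Then $g_{ab}g_{bc}=\alpha_{abc}g_{ac}$ for units $\alpha_{abc}$, and the cocycle $\alpha$ represents its Brauer class \cite[IV.2]{Mi}. On a quasi-projective scheme, a \v Cech cochain lifts along any surjection of \'etale sheaves after the cover is refined \cite[\S4]{Ar}.

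\subsection{Clifford algebras}\label{subsec:cliff}
Let $q$ be a quadratic form over a ring containing $1/2$, on a module $V$ with an orthogonal basis $v_1,\dots,v_n$. The Clifford algebra $\Cl(q)$ has relations $v_i^2=q(v_i)$ and $v_iv_j=-v_jv_i$ for $i\ne j$, and it is free on the products $v_{i_1}\cdots v_{i_r}$ with $i_1<\dots<i_r$. We need three facts.
\begin{enumerate}
\item[(C1)] A change of orthogonal basis multiplies $v_1\cdots v_n$ by its determinant. Indeed, the canonical module isomorphism $\Cl(q)\cong\bigwedge V$ sends this product to $v_1\wedge\dots\wedge v_n$.
\item[(C2)] If $n$ is odd and every $q(v_i)$ is a unit, then the even part of $\Cl(q)$ is Azumaya, its fibers being central simple \cite[V.2.4]{Lam}.
\item[(C3)] Over a local ring, a form in $n$ variables whose reduction has rank at least $n-1$ has an orthogonal basis with $q(v_1),\dots,q(v_{n-1})$ units, by the Gram--Schmidt process. We call such a basis \emph{adapted}.
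\end{enumerate}

For a form $q\colon V\to N$ with values in a line bundle, we follow \cite{BK}. Extend scalars to $\bigoplus_{r\in\Z}N^{\otimes r}$ and let $\scrC(V)$ be the resulting Clifford algebra. It is $\Z$-graded, with $V$ in degree $1$ and $N$ in degree $2$. The \emph{even Clifford algebra} is the degree $0$ part $\scrC_0(V)$. Where $N$ has a generator $s$, it is the even part of $\Cl(q/s)$.

\section{Divisor classes and Brauer classes on $p$-cyclic covers}\label{sec:cyclic}

\subsection{A sequence of sheaves}
Define \'etale sheaves on $\PP^2$ by
\[
\cT=\pi_*\G_m,\qquad \cG=\{(a,b)\in\G_m\times\iota_*\G_m : a|_C=b^p\}.
\]
Since $\sigma$ fixes $C$ pointwise, $\nu(u)=(\Nm u,\,u|_C)$ defines a homomorphism $\nu\colon\cT\to\cG$. We write $1-\sigma$ for the map $u\mapsto u/\sigma(u)$.

\begin{lemma}\label{lem:90}
The sequence $1\to\G_m\to\cT\xrightarrow{1-\sigma}\cT\xrightarrow{\ \nu\ }\cG\to1$ is exact.
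\end{lemma}
\begin{proof}
It is a complex, and we check exactness over a strictly henselian local ring $R$ of $\PP^2$. Away from $C$, the stalk of $\cT$ is $(R^\times)^p$, the map $\sigma$ is a cyclic shift, and $\nu$ is the product map to $R^\times$. Exactness is then clear.

At a point of $C$, the stalk of $\cT$ is the unit group of the local ring $R[w]/(w^p-f)$, whose ring of invariants is $R$. Given $(a,b)$ in the stalk of $\cG$, choose $t\in R^\times$ with $t^p=a$. Multiplying $t$ by a power of $\omega$ gives $t|_C=b$, so $\nu$ is onto. Finally, suppose that $\nu(u)=1$. The element
\[
y=1+u+u\sigma(u)+\dots+u\sigma(u)\cdots\sigma^{p-2}(u)
\]
is congruent to $p$ modulo $w$, so it is a unit. Since $\Nm u=1$, we have $u\sigma(y)=y$.
\end{proof}

\subsection{The exact sequence of Theorem~\ref{thm:cyclic}}\label{subsec:psi}
The sheaf $\cG$ is the kernel of the surjection $\G_m\times\iota_*\G_m\to\iota_*\G_m$ given by $(a,b)\mapsto b^p/a|_C$. This map is also onto on global sections, so
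\[
\HH^1(\PP^2,\cG)=\{(E,D)\in\Pic\PP^2\times\Pic C: E|_C=pD\}=\Gamma.
\]
Under this identification, $\nu$ induces the restriction map $\Pic X\to\Gamma$.

Let $\cQ=\ker\nu$. The sequence $1\to\G_m\to\cT\xrightarrow{1-\sigma}\cQ\to1$ gives an exact sequence
\[
\Pic X\to\HH^1(\cQ)\to\Br\PP^2\to\Br X\xrightarrow{\ \theta\ }\HH^2(\cQ)\to\HH^3(\PP^2,\G_m)\xrightarrow{\pi^*}\HH^3(X,\G_m).
\]
Here $\Br\PP^2=0$, and the last map is injective by \eqref{eq:vanish}, because $\Nm\circ\pi^*=p$. Thus $\Pic X\to\HH^1(\cQ)$ is onto and $\theta$ is bijective. Let $\partial$ be the connecting map of $1\to\cQ\to\cT\to\cG\to1$, and define
\[
\psi=\theta^{-1}\circ\partial\colon\Gamma\to\Br X.
\]
The long exact sequence containing $\partial$ now yields the exact sequence
\[
\Pic X\xrightarrow{1-\sigma}\Pic X\longrightarrow\Gamma\xrightarrow{\ \psi\ }\Br X\xrightarrow{1-\sigma}\Br X.
\]
Since $H$ restricts to $L$, dividing by these two classes gives the sequence of Theorem~\ref{thm:cyclic}. The operator $1+\sigma+\dots+\sigma^{p-1}=\pi^*\circ\Nm$ on $\Br X$ factors through $\Br\PP^2=0$, so $\Z[\zeta]$ acts on $\Br X$.\qed

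\subsection{The map $\phi$}
This subsection finishes the proof of Theorem~\ref{thm:cyclic}. It is not needed for Theorem~\ref{thm:main}.

We work over $\A^2=\PP^2\setminus L$, with the inclusion $j\colon U\to\A^2$. Let $\cH=j_*j^*\cT$ be the sheaf of units on $X\setminus C$. The order of vanishing along $C\subset X$ is a surjection $\ord\colon\cH\to\iota_*\Z$ with kernel $\cT$. The sections of order divisible by $p$ form the subsheaf $\cK=\cT\cdot j_*\G_m$. For a section $h$ of $\cH$, the unit $h/\sigma(h)$ restricts to $\omega^{-\ord h}$ on $C$. Identifying $\Z/p$ with $\mu_p$ by $a\mapsto\omega^{-a}$, we get a commutative diagram with short exact rows:
\[
\xymatrix@C=3.5em{
\iota_*\Z\ar[r]^{p}&\iota_*\Z\ar[r]&\iota_*\mu_p\\
\cK\ar[r]\ar[u]^{\ord/p}\ar[d]_{1-\sigma}&\cH\ar[r]\ar[u]^{\ord}\ar[d]_{1-\sigma}&\iota_*\mu_p\ar@{=}[u]\ar[d]^{b\mapsto(1,b)}\\
\cQ\ar[r]&\cT\ar[r]^{\nu}&\cG.
}
\]

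For $D\in\Gamma$, choose an isomorphism $\OO_C(pD)\cong\OO_C(r)$. The local generators $b$ of $\OO_C(D)$ with $b^p=\ell^r$ form a $\mu_p$-torsor on $C\setminus L$. Its class $\chi_D$ is independent of the choice, since $k^\times=k^{\times p}$. It is additive in $D$ and maps to the restriction of $D$ in $\HH^1(\A^2,\cG)$. A global section $b$ satisfies $p\operatorname{div}(b)=r(L\cap C)$, and $L\cap C$ is reduced. It follows that $\chi_D=0$ if and only if $D\in\Z L$.

The surjection $\cT\times j_*\G_m\to\cK$, $(t,g)\mapsto t/g$, has kernel $\G_m$. By \eqref{eq:vanish}, it induces an isomorphism on the $p$-torsion of $\HH^2$. So the coboundary of $\chi_D$ for the middle row comes from a unique pair
\[
(\alpha,\beta)\in\Br(\pi^{-1}\A^2)[p]\times\HH^2(\A^2,j_*\G_m)[p].
\]
Define $\phi(D)=\beta|_U$. This is a homomorphism on $\Gamma/\Z L$.

Over $U$ we have $\cK=\cT$ and $\chi_D=0$, so $\alpha$ restricts to $\pi^*\phi(D)$. The bottom row shows that $\alpha$ and $\psi(D)$ have the same image in $\HH^2(\A^2,\cQ)$. Their difference over $\A^2$ is therefore a $p$-torsion class in the image of $\Br\A^2$, and it vanishes by \eqref{eq:vanish}. Hence $\pi^*\phi(D)=\psi(D)$ in $\Br\kk(X)$.

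Suppose that $\phi(D)=0$. Regular local rings are factorial, so $R^1j_*\G_m=0$, and the Leray spectral sequence gives $\beta=0$. By the top row, $\chi_D$ then has trivial coboundary in $\HH^2(C\setminus L,\Z)$. Since $\HH^1(C\setminus L,\Z)=0$, we get $\chi_D=0$ and $D\in\Z L$.\qed

\section{Quadric bundles and Azumaya algebras for $p=2$}\label{sec:geom}

From now on $p=2$ and $e=2d$. Each class in $\Gamma/\Z L$ has a unique representative $\cL$ with $\cL^{\otimes2}\cong\OO_C(\eps)$ and $\eps\in\{0,1\}$. Put $N=\OO_{\PP^2}(\eps-e)$.

\subsection{Symmetric resolutions}
Let $d_1,\dots,d_n$ be integers of the same parity, not necessarily positive, and set $d_{ij}=(d_i+d_j)/2$. A symmetric matrix $M=(m_{ij})$ over $S$ has \emph{type} $(d_1,\dots,d_n)$ if $m_{ij}\in S_{d_{ij}}$ for all $i,j$. It is \emph{minimal} if its entries lie in $S_+$.

\begin{prop}[Catanese, Beauville]\label{prop:resolution}
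There is an exact sequence
\[
0\to V\xrightarrow{\ M\ }V^*\otimes N\to\cL\to0,\qquad V=\bigoplus_{i=1}^n\OO_{\PP^2}(-b_i),
\]
where $M$ is minimal and symmetric, of type $d_i=2b_i+\eps-e$, and $\det M=f$. The type is determined by $\cL$ up to order. It satisfies $\sum d_i=e$, $n\le e$, and $d_i\le e$, and $n=1$ only for the zero class.
\end{prop}
\begin{proof}
The $S$-module $E=\bigoplus_r\HH^0(\cL(r))$ is finitely generated of depth $2$, so it has a minimal graded free resolution $0\to F\xrightarrow{\mu}F_0\to E\to0$. Write $F^\vee=\operatorname{Hom}(F,S(\eps-e))$. As a map of sheaves, $\mu^t\colon F_0^\vee\to F^\vee$ has cokernel $\mathcal{E}xt^1(\cL,N)\cong\cL^{-1}(\eps)\cong\cL$. Line bundles on $\PP^2$ have no $\HH^1$, so $\mu^t$ is also a minimal resolution of $E$. By uniqueness of minimal resolutions, some isomorphism $F_0\to F^\vee$ carries the image of $\mu$ onto that of $\mu^t$. After composing $\mu$ with it, we have $F_0=F^\vee$ and $\mu^t=\mu\gamma$ for some $\gamma\in\Aut F$.

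Transposing gives $\mu=\gamma^t\mu\gamma$. Thus $\gamma^t$ induces an automorphism of $\cL$, which is a scalar $c\in k$, and $\gamma\equiv c\pmod{S_+}$ by minimality. Choose a sign with $1\pm c\neq0$. Then $M=\mu\pm\mu^t=\mu(1\pm\gamma)$ is again a minimal resolution of $E$. Its determinant is $f$ up to a constant, since its cokernel is a line bundle on $C$. A skew-symmetric matrix has square determinant, so the sign is $+$ and $M$ is symmetric. Rescaling a basis vector gives $\det M=f$.

Taking degrees gives $\sum d_i=e$, and $f\in S_+^n$ gives $n\le e$. The $i$th generator of $E$ is a nonzero section of a line bundle whose square is $\OO_C(e-d_i)$, so $d_i\le e$. If $n=1$, then $\cL$ is a twist of $\OO_C$.
\end{proof}

We regard $M$ as the quadratic form $q(y)=y^tMy$ on $V$, with values in $N$. Its zero locus in the bundle $\PP(V)$ of lines in $V$ is the \emph{quadric bundle} of $\cL$.

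\subsection{The types on a general curve}\label{subsec:general}

\begin{prop}\label{prop:general}
For $f$ in a dense open $\mathrm{GL}_3$-stable subset of $S_e$, every nonzero class of $\Gamma/\Z L$ has type $(2,\dots,2)$, $(1,\dots,1)$, or $(3,1,\dots,1)$.
\end{prop}

Let $\Alt$, $\mathfrak{sl}$, and $\Sym$ be the free $S$-modules of alternating, trace zero, and symmetric $n\times n$ matrices. The proof uses a special case of a theorem of \cite{GT,Jo}.

\begin{lemma}\label{lem:complex}
Let $M$ be minimal and symmetric of type $(d_1,\dots,d_n)$, with $n\ge2$, and suppose that $\det M$ defines a smooth curve of degree $e$. Let $I\subset S$ be the ideal of minors of $M$ of size $n-1$. Then
\[
0\to\Alt\xrightarrow{B\mapsto BM}\mathfrak{sl}\xrightarrow{A\mapsto A^tM+MA}\Sym\xrightarrow{Q\mapsto\tr(\adj(M)Q)}S
\]
is a minimal graded free resolution of $S/I$. The generators of $\Sym$ have degrees $e-d_{ij}$ for $i\le j$, and those of $\Alt$ have degrees $e+d_{ij}$ for $i<j$.
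\end{lemma}
\begin{proof}
The sequence is a complex, its maps vanish modulo $S_+$, and the last one has image $I$. The maps are homogeneous for the stated degrees if the $(i,j)$ position in $\mathfrak{sl}$ is given degree $e+(d_i-d_j)/2$.

We claim that the associated complex of sheaves, followed by $0$, is exact. Since $\det M$ vanishes to order at most one at each point, $M$ has rank at least $n-1$ everywhere. The complex is compatible with changes of basis. By (C3), we may therefore work over a local ring $R$ with $M=\operatorname{diag}(m_1,\dots,m_n)$ and $m_1,\dots,m_{n-1}$ units. The complex then splits into summands. For $i<j$, the positions $(i,j)$ and $(j,i)$ give the Koszul complex on $m_i,m_j$, which is exact because $m_i$ is a unit. The diagonal positions give
\[
0\to\Big\{a\in R^n:\sum a_i=0\Big\}\xrightarrow{a\mapsto(2m_ia_i)}R^n\xrightarrow{c\mapsto\sum_i c_i\prod_{j\neq i}m_j}R\to0.
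\]
The coefficient of $c_n$ is a unit. So the last map is onto, and the first $n-1$ coordinates identify its kernel with $R^{n-1}$. They do the same for the left-hand term, and the map between the two is $\operatorname{diag}(2m_1,\dots,2m_{n-1})$, which is invertible. This proves the claim.

Every twist of the sheaf associated to $\Alt$ has vanishing $\HH^1$, so taking sections of all twists proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Proposition~\ref{prop:resolution} allows only finitely many types. Fix one with $n\geq2$, and let $\Sigma=(S_+\cdot\Sym)_e$ be the space of minimal symmetric matrices of that type. If $\det\colon\Sigma\to S_e$ is not dominant, we discard the closure of its image, which is $\mathrm{GL}_3$-stable. It remains to show that dominance forces the type to be one of the three listed. For this we may assume that $k$ is algebraically closed.

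Choose $M\in\Sigma$ such that $\det M$ defines a smooth curve and the fiber through $M$ has dimension $\dim\Sigma-\dim S_e$. The differential of $\det$ at $M$ is $Q\mapsto\tr(\adj(M)Q)$, with image $(S_+I)_e$. We check that it is onto, in any characteristic. By Lemma~\ref{lem:complex}, each $Q$ in its kernel equals $A^tM+MA$ for some $A\in\End V$ of trace zero. Thus $Q$ is tangent to the orbit of $M$ under the smooth group $\{g\in\Aut V:\det g=1\}$, acting by $g^tMg$. This orbit is smooth and lies in the fiber. The kernel therefore has dimension at most $\dim\Sigma-\dim S_e$, as required.

So $S_+I$ contains every form of degree at least $e$. In particular, the minimal generators of $I$ have degree less than $e$. Also $\Tor_3^S(S/I,k)$, which the Koszul resolution of $k$ embeds in $(S/I)(-3)$, lives in degrees less than $e+3$. By Lemma~\ref{lem:complex}, these two statements give
\[
d_i\ge1\ \text{ for all } i,\qquad d_i+d_j\le4\ \text{ for all } i\neq j.
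\]
If the $d_i$ are even, they all equal $2$. If they are odd, they all equal $1$, apart from at most one $3$.
\end{proof}

These types give the three cases of Theorem~\ref{thm:main}. For type $(2,\dots,2)$ we have $n=d$, and $q$ has bidegree $(2,2)$ on $\PP(V)=\PP^{d-1}\times\PP^2$. For type $(1,\dots,1)$ we have $n=2d$, and $q$ has bidegree $(2,1)$ on $\PP^{2d-1}\times\PP^2$. For type $(3,1,\dots,1)$ we have $n=2d-2$, and $q(1,y_2,\dots,y_n)$ is a cubic form in the $2d$ variables $x_0,x_1,x_2,y_2,\dots,y_n$. This cubic contains $V(x_0,x_1,x_2)\cong\PP^{2d-4}$, and its blowup along that subspace is the quadric bundle.

\begin{remark}\label{rem:zero}
The count in \cite[\S5.1 and App.~A]{IOOV} treats types with all $d_i>0$. Other types do occur on special curves. In characteristic $0$, border a general symmetric $3\times3$ matrix of quadrics by the row and column $(x_0,x_1,x_2,0)$. The result is minimal of type $(2,2,2,0)$. Up to sign, its determinant is the discriminant of the restricted form on $\Omega^1_{\PP^2}(1)\subset\OO^3$, which is a smooth sextic by Bertini's theorem.
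\end{remark}

\subsection{The Azumaya algebra}\label{subsec:algebra}
If $n$ is odd, then the $d_i$ are even, so $\eps=0$ and $N=\OO(-d)^{\otimes2}$. In that case replace $(V,M)$ by $(V\oplus\OO(-d),\,M\oplus(-1))$, which has the same cokernel. We may thus assume that $n$ is even and $\det M=\pm f$, and we define
\[
\scrA=\scrC_0(V).
\]
When the original rank is odd, multiplication by the added basis vector identifies $\scrA$ with the full Clifford algebra of the original $\OO$-valued form on $V(d)$. So in both cases $\scrA$ is the algebra of \cite[\S5.2]{IOOV}.

\begin{lemma}\label{lem:azumaya}
The algebra $\scrA$ is an Azumaya algebra over $\pi_*\OO_X$. More precisely, let $v_1,\dots,v_n$ be a local adapted basis of $V$, and let $\scrB$ be the even Clifford algebra of the span of $v_1,\dots,v_{n-1}$. Then $\scrB$ is Azumaya over $\OO_{\PP^2}$, we have $\scrA=\scrB\otimes\pi_*\OO_X$, and conjugation by the unit $u=v_1\cdots v_{n-1}$ of $\scrC(V)$ acts on $\scrA$ as $1\otimes\sigma$.
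\end{lemma}
\begin{proof}
By (C1), the rule $v_1\wedge\dots\wedge v_n\mapsto v_1\cdots v_n$ defines a global map
\[
\OO(-d)\cong\det V\otimes N^{-n/2}\to\scrA.
\]
Its square is multiplication by $\pm f$. After scaling by $\sqrt{\pm1}$, it gives an algebra homomorphism $\pi_*\OO_X=\OO\oplus\OO(-d)\to\scrA$. If $s$ is a local generator of $N$, then $z=s^{-n/2}v_1\cdots v_n$ corresponds to a local equation of $C\subset X$ with $\sigma(z)=-z$.

Since $n$ is even, $z$ anticommutes with every $v_i$, so it is central in $\scrA$. Up to units, multiplication by $z$ takes the even monomials not containing $v_n$ bijectively to those containing $v_n$. Hence $\scrA=\scrB\oplus\scrB z=\scrB\otimes\pi_*\OO_X$, and $\scrB$ is Azumaya by (C2). Finally, $u$ commutes with $v_1,\dots,v_{n-1}$ and anticommutes with $z$.
\end{proof}

We view $\scrA$ as an Azumaya algebra on $X$, and write $\scrA_X(\cL)\in\Br X$ for its class.

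\section{Comparison of $\psi$ and $\scrA_X$}\label{sec:compare}

\begin{theorem}\label{thm:compare}
We have $\scrA_X(\cL)=\psi(\cL)$ for every class $\cL$ in $\Gamma/\Z L$.
\end{theorem}
\begin{proof}
Choose an \'etale cover $\{W_a\}$ of $\PP^2$ and, on each $W_a$, an adapted basis and a splitting of the corresponding algebra $\scrB$. Lemma~\ref{lem:azumaya} provides units $u_a$ and isomorphisms $\rho_a\colon\scrA\to\Mat_r(\pi_*\OO_X)$ over $W_a$ such that
\[
\rho_a(u_ayu_a^{-1})=\sigma(\rho_a(y))\qquad\text{for }y\in\scrA,
\]
where $\sigma$ acts on matrix entries. The elements $t_{ab}=u_au_b^{-1}$ have degree $0$, so they form a $1$-cocycle in $\scrA^\times$. By the Skolem--Noether theorem, we may refine the cover so that $\rho_a=g_{ab}\rho_bg_{ab}^{-1}$ for invertible matrices $g_{ab}$. Then $g_{ab}g_{bc}=\alpha_{abc}g_{ac}$, where $\alpha$ is a $2$-cocycle in $\cT$ representing $\scrA_X(\cL)$.

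Put $h_{ab}=\rho_a(t_{ab})g_{ab}$. We have
\[
h_{ab}\,\sigma(\rho_b(y))\,h_{ab}^{-1}=\rho_a(t_{ab}u_byu_b^{-1}t_{ab}^{-1})=\sigma(\rho_a(y)).
\]
Conjugation by $\sigma(g_{ab})$ has the same effect. Hence there are sections $\lambda_{ab}$ of $\cT$ with
\begin{equation}\label{eq:lambda}
h_{ab}=\rho_a(t_{ab})g_{ab}=\lambda_{ab}\,\sigma(g_{ab}).
\end{equation}
Moreover $h_{ab}h_{bc}=\rho_a(t_{ab}t_{bc})g_{ab}g_{bc}=\alpha_{abc}h_{ac}$. Substituting \eqref{eq:lambda} gives
\[
\lambda_{ab}\lambda_{bc}\lambda_{ac}^{-1}=\alpha_{abc}/\sigma(\alpha_{abc}).
\]
Thus $\nu(\lambda)$ is a cocycle in $\cG$, and its class $D\in\Gamma$ satisfies $\partial D=\theta(\scrA_X(\cL))$. In other words, $\scrA_X(\cL)=\psi(D)$, where $D$ is the line bundle on $C$ with transition functions $\lambda_{ab}|_C$.

It remains to identify $D$. Since $\sigma$ is the identity modulo $z$, equation \eqref{eq:lambda} shows that $t_{ab}\equiv\lambda_{ab}\pmod{z\scrA}$. Let $\overline V=V|_C/\ker(M|_C)$, with its induced quadratic form. In an adapted basis, $\ker(M|_C)$ is spanned by $v_n$. So the homomorphism $\scrC(V)\to\iota_*\scrC(\overline V)$ kills $z$ and sends $u_a$ to the product of an orthogonal basis of $\overline V$. By (C1), $\lambda_{ab}|_C$ is the determinant of the change between two such bases. Hence $D=\pm[\det\overline V]$. The exact sequence
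\[
0\to\overline V\to(V^*\otimes N)|_C\to\cL\to0
\]
shows that $[\det\overline V]\equiv-[\cL]\pmod{\Z L}$. As $\Gamma/\Z L$ is killed by $2$, we conclude that $D\equiv[\cL]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The operator $1+\sigma=\pi^*\circ\Nm$ maps $\Pic X$ into $\Z H$ and kills $\Br X$. Therefore
\[
\Z H+(1-\sigma)\Pic X=\Z H+2\Pic X\qquad\text{and}\qquad\Br X[1-\sigma]=\Br X[2].
\]
Since $K_C=(2d-3)L$, the surjection $\Pic C/K_C\to\Pic C/\Z L$ has finite kernel of odd order, and so is an isomorphism on $2$-torsion. The sequence of \S\ref{subsec:psi} is thus the sequence of Theorem~\ref{thm:main}, and its last map is $\scrA_X$ by Theorem~\ref{thm:compare}. The assertion about general curves was proved in \S\ref{subsec:general}. Exactly one case applies to each nonzero class, because a class determines its type.\qed

\begin{thebibliography}{IOOV}

\bibitem[Ar]{Ar} M.~Artin, \emph{On the joins of Hensel rings}, Adv. Math. \textbf{7} (1971), 282--296.

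\bibitem[Be]{Be} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BK]{BK} W.~Bichsel and M.-A.~Knus, \emph{Quadratic forms with values in line bundles}, Contemp. Math. \textbf{155} (1994), 293--306.

\bibitem[Ca]{Cat} F.~Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. \textbf{63} (1981), 433--465.

\bibitem[CG]{CG} L.~Chiantini and A.~V.~Geramita, \emph{Expressing a general form as a sum of determinants}, arXiv:1503.04409.

\bibitem[CTS]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CV]{CV} B.~Creutz and B.~Viray, \emph{On Brauer groups of double covers of ruled surfaces}, Math. Ann. \textbf{362} (2015), 1169--1200.

\bibitem[vG]{vG} B.~van Geemen, \emph{Some remarks on Brauer groups of K3 surfaces}, Adv. Math. \textbf{197} (2005), 222--247.

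\bibitem[GA]{GA} C.~D.~Gonz\'alez-Avil\'es, \emph{Cokernels of restriction maps and subgroups of norm one, with applications to quadratic Galois coverings}, arXiv:1804.01553.

\bibitem[GT]{GT} S.~Goto and S.~Tachibana, \emph{A complex associated with a symmetric matrix}, J. Math. Kyoto Univ. \textbf{17} (1977), 51--54.

\bibitem[Gr]{Gr} A.~Grothendieck, \emph{Le groupe de Brauer II}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 67--87.

\bibitem[IOOV]{IOOV} C.~Ingalls, A.~Obus, E.~Ozman, and B.~Viray, \emph{Unramified Brauer classes on cyclic covers of the projective plane}, with an appendix by H.~Thomas, in: Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017; arXiv:1310.8005.

\bibitem[J\'o]{Jo} T.~J\'ozefiak, \emph{Ideals generated by minors of a symmetric matrix}, Comment. Math. Helv. \textbf{53} (1978), 595--607.

\bibitem[Ku]{Ku} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

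\bibitem[La]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[Ly]{Ly} S.~Lysenko, \emph{Geometric Waldspurger periods}, arXiv:math/0510110.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton Univ. Press, 1980.

\bibitem[Sk]{Sk} A.~N.~Skorobogatov, \emph{Cohomology and the Brauer group of double covers}, in: Brauer groups and obstruction problems, Progr. Math. \textbf{320}, Birkh\"auser, 2017.

\end{thebibliography}
\end{document}
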